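# Heisenberg-limited two-mode squeezing in power-law spin bilayers at any filling and polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Floquet engineered spin bilayers can generate two-mode squeezing with Heisenberg scaling, provided the layers are fully polarized and hold equal numbers of spins. We show that any fixed rate of independent vacancies or preparation errors reduces the scaled sensitivity of these protocols from $1/N$ to at best $1/\sqrt N$. We then remove this limitation. Each layer is split in two, the four blocks are polarized along the axes of a tetrahedron, and local pulses turn power-law Ising interactions into uniform pair creation between the blocks. We prove that the full quantum dynamics reaches Heisenberg scaling at every nonzero filling and polarization, for every power-law exponent and layer spacing. The pulses require no knowledge of the defects, and a third quadrature is squeezed along with the usual two.

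---

*Introduction.—* Two-mode squeezing between spin ensembles improves measurements of differential fields [1–4]. Duha and Bilitewski [1] showed how to obtain it from power-law interactions in a bilayer. Layer-dependent pulses produce Heisenberg exchange within the layers and spin exchange between them. For widely separated layers of $N$ spins, their semiclassical simulations give a scaled sensitivity proportional to $1/N$, compared with $1/\sqrt N$ for a simpler protocol using a staggered field.

Later work located the transition out of this collective regime [5], reached the collective regime at fixed spacing by weakening the interlayer coupling [6], and optimized the preparation time [7]. Related gap protection applies to single-mode squeezing [8]. With infinite-range couplings, Heisenberg scaling of two-mode squeezing is available from both unitary [3,4] and dissipative [4,9] dynamics.

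These two-mode results start from two fully polarized ensembles of equal size. Population imbalance is known to degrade such squeezing [4,9,10]. In particular, Chu et al. [9] point out that it prevents the total spin from vanishing. Independent defects create an imbalance of order $\sqrt N$ in a typical run, so they matter at large $N$ however rare they are.

Here we obtain Heisenberg scaling in their presence, for the same observables and figure of merit as Ref. [1]. The idea is geometric: two vectors of unequal length cannot sum to zero, whereas four vectors of nearly equal length can. We construct a two-body Hamiltonian that contracts the total spin exponentially, whatever small mismatch the four lengths have. The resulting state is close to a macroscopic singlet [11], but keeps the extensive polarization needed for a linear readout. The proof uses no bosonic or semiclassical approximation.

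*Model.—* Two layers $A$ and $B$ each have $N=L^2$ sites, with $L$ even, unit lattice spacing and separation $a_Z$. As in the Floquet protocol of Ref. [1], the native interactions are of Ising type and local fields are available ($\hbar=1$):

$$
H(t)=V_z\sum_{i<j}r_{ij}^{-\alpha}s_i^zs_j^z+\sum_i\mathbf h_i(t)\cdot\mathbf s_i,\qquad \alpha\ge0. \tag{1}
$$

We take $V_z>0$ and treat pulses as instantaneous.

Each site is occupied independently with probability $f\in(0,1]$. An occupied site is prepared in the state $(1+p\,\mathbf v_i\cdot\boldsymbol\sigma)/2$, with a chosen axis $\mathbf v_i$ and polarization $p\in(0,1]$. The mean number of spins is $n=2fN$. All averages and variances include these fluctuations, and limits are taken at fixed $f$ and $p$.

The squeezed quadratures of Ref. [1] are $S_A^x+S_B^y$ and $S_A^y-S_B^x$. Rotating layer $B$ by $\pi/2$ about $z$ turns them into the components $J_x,J_y$ of the total spin $\mathbf J=\mathbf S_A+\mathbf S_B$. We work in that frame. The sensitivity to a differential rotation is

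$$
(\Delta\phi)^2=\frac{\mathrm{Var}[J_{x,y}]}{\langle S_A^z-S_B^z\rangle^2}. \tag{2}
$$

Heisenberg scaling means $n(\Delta\phi)^2=O(1/n)$.

*Noise floor of oppositely polarized layers.—* We first quantify the effect of defects on the existing protocols.

**Proposition.** *Let $fp^2<1$, and prepare the layers along $\pm z$. Suppose the dynamics is symmetric under rotations about $z$ and conserves either $J_z$ or the lengths of both layer spins. Then, uniformly in time,*

$$
n(\Delta\phi)^2\ \ge\ [1-o(1)]\sqrt{\frac{2(1-fp^2)}{\pi n}}. \tag{3}
$$

This covers the bilayer Hamiltonians of Refs. [1,5–7] at any spacing and protection strength. It also covers the two-ensemble squeezing schemes of Refs. [3,4,9]. With defects, the Floquet model of Ref. [1] therefore scales no better than the ideal staggered-field model. The filling test in Ref. [1] does not encounter this floor because it places exactly the same number of spins in each layer.

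*Engineering tetrahedral squeezing.—* Divide $A$ into equal blocks $\eta=1,2$ and $B$ into equal blocks $\eta=3,4$. Prepare the blocks along

$$
\mathbf v_1=\tfrac{(1,1,1)}{\sqrt3},\quad \mathbf v_2=\tfrac{(-1,-1,1)}{\sqrt3},\quad \mathbf v_3=\tfrac{(1,-1,-1)}{\sqrt3},\quad \mathbf v_4=\tfrac{(-1,1,-1)}{\sqrt3}.
$$

The layers still have opposite mean spins along $z$. In terms of the block spins $\mathbf S_\eta$, the target Hamiltonian is

$$
H_T=g\sum_{\eta<\eta'}(\mathbf v_\eta-\mathbf v_{\eta'})\cdot(\mathbf S_\eta\times\mathbf S_{\eta'}). \tag{4}
$$

Up to local rotations, each of its six terms is the collective spin exchange of Ref. [1].

Define

$$
\boldsymbol\Omega=\sum_\eta\mathbf v_\eta\times\mathbf S_\eta,\qquad Q_{ab}=\sum_\eta v_\eta^aS_\eta^b,\qquad M=\sum_aQ_{aa}.
$$

Then $H_T=\frac g2(\mathbf J\cdot\boldsymbol\Omega+\boldsymbol\Omega\cdot\mathbf J)$, and the exact equation of motion is

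$$
\dot J_a=g\sum_b(Q_{ba}-\delta_{ab}M)J_b-ig\,\Omega_a. \tag{5}
$$

The last term arises from operator ordering. The rest is linear in $\mathbf J$, so unequal block lengths produce no driving term. Replacing $Q$ by its initial mean gives $\dot{\mathbf J}=-\gamma\mathbf J$, with

$$
\gamma=gnp/3. \tag{6}
$$

The tetrahedral arrangement makes this rate the same in all three directions.

*Uniform couplings at any layer spacing.—* Let $\Lambda=(2L^2+a_Z^2)^{1/2}$, so that all sites lie in a ball of diameter $\Lambda$. Cut this ball with a random plane and flip the spins on one side. On average, this multiplies each Ising coupling by $1-r_{ij}/\Lambda$. A signed combination of repeated cuts multiplies it by a constant times $r_{ij}^\alpha$, which cancels the distance dependence exactly.

Combining the cuts with block rotations gives the average Hamiltonian

$$
\bar H=H_T+\sum_\eta\sum_{i<j\in\eta}\tilde V_{ij}\,\mathbf s_i\cdot\mathbf s_j,\qquad g=\sqrt{\frac38}\,\frac{V_z}{9K\Lambda^\alpha},\qquad K\le2^{\lceil\alpha\rceil}. \tag{7}
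$$

The second term commutes with every $\mathbf S_\eta$ and has no effect on our observables. The sequence is designed for the full lattice, and a vacancy only deletes the terms containing that site. Equation (7) thus holds for every occupation pattern.

The construction uses the toggling-frame method [1,12] and the shaping of couplings by local sign patterns [13,14]. It needs block rotations and $\pi$ pulses on half-planes. For dipolar interactions, each step involves at most three cuts.

*Heisenberg scaling of sensitivity.—* Our main result is that the exponential contraction continues, up to a constant factor, until the variances are of order one.

**Theorem.** *Fix $f,p\in(0,1]$ and $0<u\le1/25$. Evolve the tetrahedral initial state under $\bar H$ for the time*

$$
t_u=\frac{\ln(unp^2)}{2\gamma}.
$$

*For all $N\ge N_0(f,p,u)$, every $\alpha$ and $a_Z$, and each $a=x,y,z$,*

$$
\mathrm{Var}[J_a]\le e^{23\sqrt u}\,\frac{3-fp^2}{12up^2},\qquad
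\langle S_A^z-S_B^z\rangle\ge(1-15u)\frac{np}{2\sqrt3}. \tag{8}
$$

*In particular, $u=1/200$ gives*

$$
n(\Delta\phi)^2\le\frac{3600}{p^4\,n}. \tag{9}
$$

The factor multiplying $e^{23\sqrt u}$ in Eq. (8) is exactly the initial variance times $e^{-2\gamma t_u}$. Equation (9) improves on the floor (3) by a factor of order $\sqrt N$. Its exponent is optimal, because the quantum Cramér–Rao bound gives $(\Delta\phi)^2\ge[1-o(1)]/n^2$.

For $a_Z=O(L)$, including adjacent layers, the preparation time is $O(L^{\alpha-2}\ln N/V_z)$. This is the same order as in Ref. [1] with $a_Z\propto L$. For $\alpha>4$, gap protection in a defect-free system is faster [6,7].

Since $J_z$ is squeezed too, the state also senses all three components of a uniform field. Rotate each block by $\pi/2$ about its own axis $\mathbf v_\eta$ before the interrogation, and undo this afterwards. A small rotation $\boldsymbol\theta$ then shifts $\langle\mathbf J\rangle$ by $\pm\frac23\langle M\rangle\boldsymbol\theta$. Any component, chosen after the interrogation, can be read out with variance $O(n^{-2})$.

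The constant in Eq. (9) is not optimized. The linearized estimate that gives $27/(8N)$ in Ref. [1] gives $81(3-f)/(8n)$ here at $p=1$. This estimate is not a proof. It suggests a cost of a factor three in a perfect system, and an advantage over Eq. (3) at half filling from a few thousand spins onwards.

*Outlook.—* Vacancies and imperfect polarization need not change the scaling of two-mode squeezing. Four non-collinear spins restore the Heisenberg exponent for arbitrary power-law interactions and supply a third squeezed quadrature.

The price is finer spatial control than in Ref. [1], and accurate knowledge of the native couplings. We have not treated pulse errors or decoherence during the evolution. Our sufficient condition on the Floquet period shrinks polynomially with $N$. Whether block-wide pulses alone can achieve the same robustness for $\alpha>0$ remains open.

---

## Supplementary Information

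We derive the statistics of the initial state, the noise floor and the pulse sequence, and then prove the Theorem.

### Statistics of the initial state

Consider a block or layer prepared along $\mathbf v$. Let $Z=\mathbf v\cdot\mathbf S$, and let $D\ge0$ be the spin length minus $Z$.

For a given occupation pattern, the density matrix is proportional to $q^{-Z}$, where $q=(1-p)/(1+p)$. It is therefore a mixture of joint eigenstates of the length and $Z$. Given the length, $D$ has truncated geometric weights proportional to $q^D$, with $D=0$ when $p=1$. Averages of increasing functions of $D$ are bounded by their values under the full geometric law $(1-q)q^D$.

The variable $Z$ is a sum of independent bounded terms, one per site. Each has mean $fp/2$ and variance $f(1-fp^2)/4$.

For the four blocks, write the lengths as $\ell_\eta=\ell+\delta_\eta$, where $\ell=np/8$. Initially $\delta_\eta=(Z_\eta-\ell)+D_\eta$. By the central limit theorem, the $\delta_\eta/\sqrt n$ converge to independent centered Gaussians of variance $(1-fp^2)/16$.

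Set $\epsilon=n^{-1/3}$. For large $n$ and $0\le y\le\epsilon\ell$, Bernstein's inequality gives

$$
\Pr(|\delta_\eta|\ge y)\le2e^{-7y^2/4n}+q^{y/2}\le3e^{-y^2/n}. \tag{S1}
$$

Call a sector *typical* if all $|\delta_\eta|\le\epsilon\ell$. The other sectors have total probability at most $12e^{-p^2n^{1/3}/64}$. Since $\|\mathbf J^2\|\le N(N+1)$, they contribute $o(1)$ to all moments considered below.

### Noise floor

Rotational symmetry gives $\langle J_x\rangle=\langle J_y\rangle=0$ and equal variances. On a state with total spin $j$, $J_z=m$ and layer lengths $\ell_A,\ell_B$,

$$
J_x^2+J_y^2=j(j+1)-m^2\ge j\ge\max(|m|,|\ell_A-\ell_B|).
$$

By assumption, one of the last two quantities keeps its initial distribution.

Initially $J_z$ has mean zero and variance $n(1-fp^2)/4$. Also $\ell_A-\ell_B=J_z+D_A-D_B$, with $\langle D_{A,B}\rangle=O(1)$. By the central limit theorem, both quantities have mean $[1+o(1)]\sqrt{n(1-fp^2)/2\pi}$. Together with $|\langle S_A^z-S_B^z\rangle|\le n/2$, this proves Eq. (3). ∎

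### Pulse sequence and Floquet dynamics

A toggling-frame step with unit axes $\mathbf m_i$ has Hamiltonian

$$
V_z\sum_{i<j}r_{ij}^{-\alpha}(\mathbf m_i\cdot\mathbf s_i)(\mathbf m_j\cdot\mathbf s_j).
$$

We specify a probability distribution over such steps. Only finitely many distinct steps occur, and each is applied for a fraction of the period equal to its probability. The sequence itself is deterministic.

**Signs.** Place the origin at the center of the ball. A cut assigns the signs $\mathrm{sgn}(\boldsymbol\xi\cdot\mathbf r_i-d)$, with $\boldsymbol\xi$ uniform on the unit sphere and $d$ uniform in $[-\Lambda/2,\Lambda/2]$. It separates $i$ from $j$ with probability

$$
\mathbb E|\boldsymbol\xi\cdot(\mathbf r_i-\mathbf r_j)|/\Lambda=r_{ij}/2\Lambda,
$$

which is Crofton's formula. The mean product of the two signs is thus $1-r_{ij}/\Lambda$.

Expand $(1-y)^\alpha=\sum_kC_ky^k$ and put $K=\sum_k|C_k|$. For an exponent in $(0,1]$, the absolute coefficients sum to 2. Submultiplicativity then gives $K\le2^{\lceil\alpha\rceil}$.

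Draw $k$ with probability $|C_k|/K$. Let $\tau=\mathrm{sgn}\,C_k$, and let $\sigma_i$ be the product of the signs from $k$ independent cuts. Then

$$
\mathbb E[\tau\sigma_i\sigma_j]=K^{-1}(r_{ij}/\Lambda)^\alpha. \tag{S2}
$$

**Axes.** Choose uniformly a Cartesian axis $\hat{\mathbf x}_a$ and one of the three ways to pair the four blocks. For each pair $\eta<\eta'$, let $\mathbf e=\sqrt{3/8}\,(\mathbf v_\eta-\mathbf v_{\eta'})$, and draw independent uniform signs $\omega,\zeta$. With $\mathcal R_{\mathbf e}(\vartheta)$ the rotation by $\vartheta$ about $\mathbf e$, set

$$
\mathbf m_i=\omega\zeta\tau\sigma_i\,\mathcal R_{\mathbf e}(-\zeta\pi/2)\hat{\mathbf x}_a\quad(i\in\eta),\qquad
\mathbf m_j=\omega\sigma_j\hat{\mathbf x}_a\quad(j\in\eta').
$$

There are three kinds of coupling:

- Between blocks in different pairs, the average over $\omega$ vanishes.
- Within a block, the average over $a$ is proportional to $\mathbf s_i\cdot\mathbf s_j$.
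- Between paired blocks, the average over $a$ and $\zeta$ is $\frac13\tau\sigma_i\sigma_j\,\mathbf e\cdot(\mathbf s_i\times\mathbf s_j)$.

Any two blocks are paired with probability $1/3$, so Eq. (S2) yields Eq. (7). By Carathéodory's theorem, $O(N^2)$ steps suffice to reproduce this average.

**Finite period.** Each step has norm at most $E_0=\frac{V_z}4\sum_{i<j}r_{ij}^{-\alpha}$. Over a period $T$, both the exact propagator and $e^{-i\bar HT}$ lie within $(E_0T)^2/2$ of $1-i\bar HT$. After $t_u/T$ full periods, they differ by at most $E_0^2Tt_u$. Hence $T\le(N^3E_0^2t_u)^{-1}$ changes all first and second moments of the block spins by only $O(1/N)$.

### Equations of motion and symmetry

We use

$$
\sum_\eta\mathbf v_\eta=0,\qquad \sum_\eta\mathbf v_\eta\mathbf v_\eta^{T}=\tfrac43,\qquad \Big|\sum_\eta y_\eta\mathbf v_\eta\Big|^2\le\tfrac43\sum_\eta|y_\eta|^2. \tag{S3}
$$

In $\frac g2(\mathbf J\cdot\boldsymbol\Omega+\boldsymbol\Omega\cdot\mathbf J)$, the terms within one block cancel and the others give Eq. (4). The spin algebra yields

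$$
[J_a,\Omega_b]=i(Q_{ab}-\delta_{ab}M),\qquad [J_a,M]=i\Omega_a,\qquad \sum_b\varepsilon_{abc}\Omega_b=Q_{ca}-Q_{ac}.
$$

Thus $H_T=g(\boldsymbol\Omega\cdot\mathbf J-iM)$, and

$$
[J_a,H_T]=ig\sum_b(Q_{ba}-\delta_{ab}M)J_b+g\Omega_a, \tag{S4}
$$

which is Eq. (5).

Both $H_T$ and the averaged initial state are invariant under tetrahedral rotations combined with the corresponding permutations of blocks. It follows that $\langle\mathbf J\rangle=0$, $\langle\mathbf S_\eta\rangle=\langle M\rangle\mathbf v_\eta/4$, and

$$
\mathrm{Var}[J_a]=\tfrac13\langle\mathbf J^2\rangle,\qquad \langle S_A^z-S_B^z\rangle=\langle M\rangle/\sqrt3. \tag{S5}
$$

Initially $\langle\mathbf J^2\rangle_0=n(3-fp^2)/4$.

For vector sensing, the block rotations change the generator $\boldsymbol\theta\cdot\mathbf J$ into $\pm\boldsymbol\theta\cdot\boldsymbol\Omega+\sum_\eta(\boldsymbol\theta\cdot\mathbf v_\eta)Z_\eta$. The second term does not shift $\langle\mathbf J\rangle$ at first order. The first gives the response quoted in the main text, because $\langle Q_{ab}\rangle=\delta_{ab}\langle M\rangle/3$.

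### Squeezing in a sector of fixed spin lengths

The lengths $\ell_\eta$ are conserved. Fix a typical sector, let $\delta^2=\sum_\eta\delta_\eta^2$, and note that $\gamma=\frac83g\ell$. The number of excitations is

$$
\mathcal N=\sum_\eta D_\eta=\sum_\eta\ell_\eta-M\ge0.
$$

We control the dynamics with the weight $e^{\mu(t)\mathcal N}$, an exponential conjugation in the manner of Combes and Thomas [15]. Write $c=\cosh\mu$, $s=\sinh\mu$, $x=\tanh\mu$, and assume $0<x\le1/5$.

**Transverse fluctuations.** Split $\mathbf S_\eta=Z_\eta\mathbf v_\eta+\mathbf S_\eta^\perp$. Correspondingly, $\mathbf J=\mathbf Y+\boldsymbol\Pi$, with $\mathbf Y=\sum_\eta(\delta_\eta-D_\eta)\mathbf v_\eta$ and $\boldsymbol\Pi=\sum_\eta\mathbf S_\eta^\perp$. Define

$$
\mathcal P=\sum_\eta(\mathbf S_\eta^\perp)^2=\sum_\eta(\ell_\eta+2\ell_\eta D_\eta-D_\eta^2). \tag{S6}
$$

Take an orthonormal basis $(\mathbf e_\eta^{\nu})_\eta$, $\nu=1,\dots,8$, of the real space $\bigoplus_\eta\mathbf v_\eta^\perp$. The Hermitian operators $X_\nu=\sum_\eta\mathbf e^\nu_\eta\cdot\mathbf S_\eta$ satisfy $\sum_\nu X_\nu^2=\mathcal P$.

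By Eq. (S3), the first three basis vectors can be chosen as $\mathbf e_\eta^a=\sqrt{3/8}\,\hat{\mathbf x}_a\times\mathbf v_\eta$. Then $X_a=\sqrt{3/8}\,\Omega_a$. With $R^2=\sum_{\nu\ge4}X_\nu^2$, we have

$$
\boldsymbol\Omega^2=\tfrac83(\mathcal P-R^2),\qquad \boldsymbol\Pi^2\le\tfrac83\mathcal P. \tag{S7}
$$

The second relation follows in the same way, using the projections of the $\hat{\mathbf x}_a$ onto $\mathbf v_\eta^\perp$.

**Conjugated Hamiltonian.** Write $O^\mu=e^{\mu\mathcal N}Oe^{-\mu\mathcal N}$. From $[\mathcal N,\mathbf S_\eta]=i\mathbf v_\eta\times\mathbf S_\eta$,

$$
(\mathbf S_\eta^\perp)^\mu=c\,\mathbf S_\eta^\perp+is\,\mathbf v_\eta\times\mathbf S_\eta.
$$

Therefore $\mathbf J^\mu=\mathbf Y+c\boldsymbol\Pi+is\boldsymbol\Omega$ and $\boldsymbol\Omega^\mu=c\boldsymbol\Omega-is\boldsymbol\Pi$. The Hermitian part of $-iH_T^\mu$ is

$$
G=g\Big[sc(\boldsymbol\Omega^2-\boldsymbol\Pi^2)-\tfrac s2(\mathbf Y\cdot\boldsymbol\Pi+\boldsymbol\Pi\cdot\mathbf Y)\Big].
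$$

Using $(\boldsymbol\Pi+\mathbf Y/2)^2\ge0$ and $c\ge1$ gives $G\le gsc(\boldsymbol\Omega^2+\mathbf Y^2/4)$.

By Eq. (S3), $\mathbf Y^2/4\le\frac23(\delta^2+\sum_\eta D_\eta^2)$. The negative terms $-D_\eta^2$ in Eq. (S6) absorb the last sum. Hence

$$
G\le h+2\gamma'sc\,\mathcal N-\frac{\gamma sc}{\ell}R^2, \tag{S8}
$$

where

$$
\gamma'=(1+\epsilon)\gamma,\qquad h=sc\Big(4\gamma'+\frac{\gamma\delta^2}{4\ell}\Big).
$$

**Contraction matrix.** Let $\mathcal M_{ab}=Q_{ba}-\delta_{ab}M$, viewed as an operator on three copies of the Hilbert space. Then

$$
\mathcal M^\mu=\sum_\eta(\mathbf v_\eta\mathbf v_\eta^T-1)Z_\eta+\sum_\nu B_\nu X_\nu,\qquad
B_\nu=\sum_\eta(c\,\mathbf e_\eta^\nu+is\,\mathbf v_\eta\times\mathbf e_\eta^\nu)\mathbf v_\eta^T.
$$

Since $Z_\eta=\ell+\delta_\eta-D_\eta$, the first sum is at most $-\frac83\ell(1-\epsilon)+\mathcal N$.

For $\nu\le3$, Eq. (S3) shows that $B_\nu$ has an antisymmetric real part and a symmetric imaginary part. These three matrices are anti-Hermitian and drop out of the Hermitian part of $\mathcal M^\mu$.

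For the other five, Eq. (S3) gives $\|B_\nu\|^2\le\frac43\cosh2\mu$, so $\sum_{\nu\ge4}\|B_\nu\|^2\le8$. Apply $BX\le\lambda X^2+\|B\|^2/4\lambda$ to their Hermitian parts, with $\lambda=\frac83sc$. Since $sc\ge x$,

$$
\frac g2(\mathcal M^\mu+\mathcal M^{\mu\dagger})\le-\gamma(1-\epsilon)+\frac{3\gamma}{8\ell}\mathcal N+\frac{\gamma sc}{\ell}R^2+\frac{\gamma}{3\ell x}. \tag{S9}
$$

The terms in $R^2$ cancel between Eqs. (S8) and (S9).

**Choice of weight.** Put $\kappa=\sqrt u\le1/5$ and

$$
x(t)=\kappa p\,e^{-2\gamma't}-\frac{3}{16\ell}.
$$

Because $\epsilon\gamma t_u\to0$, we have $\ell\kappa p\,e^{-2\gamma't_u}\to1/(8\kappa)\ge5/8$. For large $n$ and $0\le t\le t_u$, it follows that

$$
\tfrac23\kappa p\,e^{-2\gamma't}\le x(t)\le\kappa p\,e^{-2\gamma't}. \tag{S10}
$$

Moreover $\dot\mu=c^2\dot x$ and $sc=c^2x$, so

$$
\dot\mu+2\gamma'sc+\frac{3\gamma}{8\ell}\le0. \tag{S11}
$$

The decreasing weight therefore cancels all terms proportional to $\mathcal N$.

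**Differential inequalities.** For a solution $\psi(t)$ of the Schrödinger equation, set

$$
\chi=e^{\mu\mathcal N}\psi,\qquad \chi_a=e^{\mu\mathcal N}J_a\psi,\qquad w_0=\|\chi\|,\qquad w_1^2=\sum_a\|\chi_a\|^2.
$$

By Eq. (S4),

$$
\dot\chi=(\dot\mu\mathcal N-iH_T^\mu)\chi,\qquad
\dot\chi_a=(\dot\mu\mathcal N-iH_T^\mu)\chi_a+g\sum_b\mathcal M_{ab}^\mu\chi_b-ig\,\Omega_a^\mu\chi.
$$

We have $\mathcal P\le[4+o(1)]\ell^2$. By Eq. (S7), the last term then has total norm at most $ge^\mu(\frac83\|\mathcal P\|)^{1/2}w_0\le2\gamma w_0$. Equations (S8), (S9) and (S11) give

$$
\dot w_0\le hw_0,\qquad
\dot w_1\le\Big[h-\gamma(1-\epsilon)+\frac{\gamma}{3\ell x}\Big]w_1+2\gamma w_0.
$$

From Eq. (S10) and $c^2\le25/24$, for large $n$,

$$
I\equiv\int_0^{t_u}h\,dt\le\kappa\Big(2.1+1.05\,\frac{\delta^2}{n}\Big),\qquad
\int_0^{t_u}\frac{\gamma\,dt}{3\ell x}\le2\kappa+o(1).
$$

Grönwall's inequality now yields, uniformly over typical sectors,

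$$
w_0(t_u)\le e^{I}w_0(0),\qquad
w_1(t_u)\le e^{I+2\kappa+o(1)}\big[e^{-\gamma t_u}w_1(0)+2w_0(0)\big]. \tag{S12}
$$

### Average over defects and sensitivity

The initial state is a mixture of eigenstates of all $\ell_\eta$ and $D_\eta$. Let $\mu_0=\mu(0)$. On each such eigenstate,

$$
w_0(0)^2=e^{2\mu_0\mathcal N},\qquad w_1(0)^2\le e^{2\mu_0(\mathcal N+1)}(\mathbf Y^2+\mathcal P).
$$

The second relation holds because $\mathbf J$ changes $\mathcal N$ by at most one and $\langle\mathbf J^2\rangle=\mathbf Y^2+\mathcal P$ on these states.

**Average over $D_\eta$.** Since $\tanh\mu_0\le\kappa p$, summing the geometric series gives, at fixed lengths,

$$
\mathbb E\,e^{2\mu_0D_\eta}\le\frac1{1-\kappa},\qquad
\mathbb E\,(1+2D_\eta)e^{2\mu_0D_\eta}\le\frac1{p(1-\kappa)^2}.
$$

Consequently,

$$
\mathbb E\,e^{2\mu_0\mathcal N}\mathcal P\le(1+\epsilon)\frac n2(1-\kappa)^{-5}.
$$

All weighted moments of the $D_\eta$ are bounded independently of $n$. In $\mathbf Y^2$ we may therefore replace $\mathbf Y$ by $\sum_\eta\delta_\eta\mathbf v_\eta$, with an averaged error $o(n)$.

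**Average over lengths.** The factor $e^{2I}$ contains $e^{2.1\kappa\delta^2/n}$, and $2.1\kappa<1$. Equation (S1) thus gives uniform integrability on typical sectors, so the averages converge to Gaussian integrals. Writing $\mathbb E'$ for the average restricted to typical sectors,

$$
\mathbb E'e^{2.1\kappa\delta^2/n}\le(1-0.27\kappa)^{-2}+o(1),
$$

$$
\mathbb E'e^{2.1\kappa\delta^2/n}\Big|\sum_\eta\delta_\eta\mathbf v_\eta\Big|^2\le\frac{n(1-fp^2)}4(1-0.27\kappa)^{-3}+o(n).
$$

For $\kappa\le1/5$, we have $-\ln(1-\kappa)\le1.12\kappa$, $-\ln(1-0.27\kappa)\le0.28\kappa$, and $2\mu_0\le2.03\kappa$. Collecting factors gives, for large $n$,

$$
\mathbb E'e^{2I}w_0(0)^2\le e^{9.3\kappa},\qquad
\mathbb E'e^{2I}w_1(0)^2\le e^{13\kappa}\langle\mathbf J^2\rangle_0. \tag{S13}
$$

**Variance.** Define

$$
F^2=\langle\mathbf J^2\rangle_0e^{-2\gamma t_u}=\frac{3-fp^2}{4up^2}\ge\frac1{2\kappa^2}.
$$

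Since $e^{\mu\mathcal N}\ge1$, the expectation of $\mathbf J^2$ is at most $w_1^2$. Minkowski's inequality and Eqs. (S12) and (S13) give

$$
\langle\mathbf J^2\rangle_{t_u}\le e^{17\kappa+o(1)}(F+2)^2\le e^{(17+4\sqrt2)\kappa+o(1)}F^2\le e^{23\kappa}F^2.
$$

**Signal.** Condition on a typical sector. Jensen's inequality and Eqs. (S12) and (S13) give

$$
2\mu(t_u)\langle\mathcal N\rangle\le9.3\kappa+o(1).
$$

Equation (S10) gives $\mu(t_u)\ge[1-o(1)]/(12\kappa\ell)$. Hence $\langle\mathcal N\rangle\le56u\ell$ for large $n$. Restoring the atypical sectors,

$$
\langle M\rangle_{t_u}\ge4\ell\,[1-14u-o(1)]\ge(1-15u)\frac{np}{2}.
$$

With Eq. (S5), these two bounds prove Eq. (8). They also give

$$
(\Delta\phi)^2=\frac{\langle\mathbf J^2\rangle}{\langle M\rangle^2}\le\frac{e^{23\sqrt u}\,(3-fp^2)}{u(1-15u)^2\,p^4n^2},
$$

and setting $u=1/200$ yields Eq. (9). ∎
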